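\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}

\begin{document}

\begin{center}
{\Large\bf Mass Bounds in the de~Sitter/CFT Correspondence}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study how far the mass bounds suggested by the dS/CFT correspondence
extend beyond the Schwarzschild-de~Sitter family. For Kerr-de~Sitter black
holes with arbitrary rotation parameters, we obtain the optimal upper bound
on the mass in every dimension $D\ge4$. Measured from de~Sitter space, it is
$(3D-7)/(2D-4)$ times the Nariai mass for odd $D$, and is given by explicit
radicals for even $D$. In five dimensions the mean pressure of the dual CFT
can therefore be negative, with optimal lower bound equal to minus one third
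of its vacuum value. We then show that both ends of the
Schwarzschild-de~Sitter mass range are exceeded by vacuum spacetimes with no
singularity at all. In every odd dimension $D\ge9$, a soliton with round
boundary is heavier than the Nariai black hole. In six and ten dimensions we
obtain infinitely many static, globally hyperbolic and causally geodesically
complete solitons with boundary $\R\times S^{d_1}\times S^{d_2}$, whose
conserved mass violates the conjecture of Balasubramanian, de~Boer and Minic.
\end{abstract}

\section{Introduction}

The proposed duality between gravity in de~Sitter (dS) space and a Euclidean
conformal field theory \cite{Strominger} assigns a stress tensor, and hence a
mass $M$, to the spacelike conformal boundary ${\cal I}^\pm$. A basic question
is which masses are compatible with a regular bulk.

Klemm \cite{Klemm} computed this stress tensor for the five-dimensional
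Schwarzschild-dS black hole. He found that the pressure of the CFT changes
sign exactly at the Nariai mass $M_N$, above which the singularity is naked.
The singularity is also naked if the mass lies below the value $M_{dS}$ of
empty dS space, so that the admissible range in this family is
\begin{equation}
M_{dS}\le M\le M_N\,. \label{window}
\end{equation}
Balasubramanian, de~Boer and Minic \cite{BBM} conjectured that every
asymptotically dS spacetime violating the first inequality has a cosmological
singularity. (Their stress tensor has the opposite sign, whence the name
``maximal mass conjecture''. We use the sign of \cite{Klemm} throughout.)

The conjecture was confirmed for solutions with flat or hyperbolic sections
\cite{CMZ}, for Eguchi-Hanson solitons \cite{CM}, and for four-dimensional
Kerr-dS black holes \cite{GM}. For the latter it is also known that rotation
raises the largest possible mass parameter somewhat \cite{GM,Borthwick}.
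Violations were found in the presence of global monopoles \cite{BHR} and of
NUT charge \cite{CGM}. In the NUT case the boundary is a nontrivial circle
bundle, which has no closed section transverse to the Killing vector.
Anderson \cite{Anderson}, whose setting is that of compact conformal
boundaries, gave vacuum counterexamples for $D=4$ and, depending on how the
conjecture is formulated, for all even $D$. However, a globally hyperbolic
vacuum spacetime with compact ${\cal I}^+$ and ${\cal I}^-$ has finite
fundamental group \cite{AG}. Every closed two-sided section of its boundary
then separates, and the charge of a boundary Killing vector through it
vanishes. Such spacetimes therefore cannot test the conjecture for the mass
used in \cite{Klemm,BBM}, which is the conserved charge through a closed
section of a static boundary. As far as we know, no nonsingular vacuum
counterexample has been given for this mass.

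In this paper we first replace the Nariai bound by the optimal bound for
rotating black holes. All Kerr-dS black holes in $D\ge4$ dimensions are shown
to have $M>M_{dS}$, and for odd $D$ we find
\begin{equation}
\sup\,(M-M_{dS})=\frac{3D-7}{2D-4}\,(M_N-M_{dS})\,. \label{mainodd}
\end{equation}
The corresponding result for even $D$ is (\ref{maineven}). For $D=5$, the
positivity of the pressure is replaced by the optimal inequality
(\ref{pressure}).

Next we show that the Nariai bound fails even without a black hole. In every
odd dimension $D\ge9$ it is exceeded by a nonsingular static vacuum soliton
with the round boundary $\R\times S^{D-2}$. The metric is known
\cite{LPP,CM}, and our contribution is the comparison of its mass with $M_N$.

Finally we turn to the lower bound in (\ref{window}). Let $d_1,d_2\ge2$ with
$D=d_1+d_2+2\in\{6,8,10\}$, and let $X$ be a closed Einstein manifold of
positive curvature and dimension $d_2$, for instance a sphere. We obtain an
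infinite sequence of vacuum spacetimes that are static inside a regular
cosmological horizon, globally hyperbolic and causally geodesically complete,
and whose boundaries ${\cal I}^\pm$ are metric products
$\R\times S^{d_1}\times X$. Their masses are given asymptotically by
(\ref{mainmass}). For $D=6$ and $D=10$ they satisfy $M<M_{dS}=0$, in
contradiction with the conjecture. The static region is produced by the
oscillation mechanism of B\"ohm \cite{Bohm}. Static solutions were derived
from B\"ohm's metrics in \cite{GHP}, and related metrics with three warping
functions appear in \cite{Siffert}. What is new here is the continuation to
${\cal I}^\pm$ and the evaluation of the mass.

Like several of the earlier tests of the conjecture, these last solutions have
boundary sections that are not round spheres. They do not decide the
conjecture restricted to $\R\times S^{D-2}$. We do not discuss stability.

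\section{The Boundary Stress Tensor and the Mass}

We set the dS radius to one and write $D=n+1=d+2$, so that the field equations
are $R_{\mu\nu}=ng_{\mu\nu}$. Near ${\cal I}^\pm$, all metrics considered
below have an expansion
\begin{equation}
ds^2=z^{-2}\left(-dz^2+h+z^2h_{(2)}+\ldots+z^nh_{(n)}+\ldots\right).
\end{equation}
The Brown-York tensor with counterterms is \cite{dHSS}
\begin{equation}
T=\frac{n}{16\pi G}\,h_{(n)}+T_{\rm loc}[h]\,, \label{T}
\end{equation}
where $T_{\rm loc}$ depends only on the boundary metric $h$ and vanishes for
odd $n$. Our boundaries have $h=dt^2+h_\Sigma$ with $\Sigma$ closed, and the
conserved mass is
\begin{equation}
M=\int_\Sigma T_{tt}\,. \label{M}
\end{equation}
For even $D$ there is neither an anomaly nor a counterterm ambiguity, and
$M_{dS}=0$.

If $\Sigma$ is the unit sphere $S^d$, of volume $\Omega_d$, we define $E$ by
\begin{equation}
M-M_{dS}=\frac{\Omega_d}{16\pi G}\,E\,.
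\end{equation}
The Schwarzschild-dS metric with $-g_{tt}=1-r^2-\mu/r^{d-1}$ has $E=d\mu$.
The Nariai value is
\begin{equation}
E_N=\frac{2(n-1)}{n}\left(\frac{n-2}{n}\right)^{(n-2)/2}. \label{EN}
\end{equation}
For $D=5$, the result of \cite{Klemm} reads $M=(\pi/8G)(E-3/4)$.

\section{Kerr-de~Sitter Black Holes in Arbitrary Dimension}

Write $n=2N+\epsilon$, with $\epsilon=0$ for odd $D$ and $\epsilon=1$ for even
$D$. The Kerr-dS metric \cite{GLPP} depends on a mass parameter $m$ and on
rotation parameters $a_1,\ldots,a_N$. Its horizons are the positive roots of
\begin{equation}
2m={\cal V}(r)\equiv r^{\epsilon-2}(1-r^2)\prod_i(r^2+a_i^2)\,.
\end{equation}
The largest root is the cosmological horizon. We speak of a black hole if some
positive root has ${\cal V}'(r)\ge0$, which includes all degenerate cases. As
${\cal V}'<0$ for $r\ge1$, such a root has $r<1$.

The boundary stress tensor is that of a rigidly rotating conformal fluid
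\cite{fluid},
\begin{equation}
T-T_{dS}=\frac{2m}{16\pi G}\,\frac{n\,u\otimes u-h}{|\xi|^n}\,,\qquad
\xi=\partial_t+\sum_ia_i\partial_{\phi_i}\,,\qquad u=\frac{\xi}{|\xi|}\,.
\end{equation}
In Cartesian coordinates on $S^d$ one has $|\xi|^2=\sum_A\Xi_Ax_A^2$, where
the $\Xi_A$ are the numbers $\Xi_i=1+a_i^2$, each taken twice, and an
additional $1$ if $\epsilon=1$. The average of $|\xi|^{-n}$ over the sphere is
$\prod_A\Xi_A^{-1/2}$. Applying $\sum_A\partial/\partial\Xi_A$ gives the
average of $|\xi|^{-n-2}$, and thus
\begin{equation}
E=\frac{2m}{\prod_i\Xi_i}\Big(2\sum_i\frac1{\Xi_i}+\epsilon-1\Big)\,,
\end{equation}
which is the continuation of the anti-de~Sitter energy of \cite{GPP}.

Let $r$ be a root with ${\cal V}'\ge0$, and define
\begin{equation}
\rho_i=\frac{r^2+a_i^2}{1+a_i^2}\in[r^2,1)\,,\quad w_i=\frac1{\rho_i}-1\,,\quad
W=\sum_iw_i\,,\quad Y=\sum_i(1-\rho_i)\,.
\end{equation}
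Using $1/\Xi_i=(1-\rho_i)/(1-r^2)$ and $r^2+a_i^2=(1-r^2)/w_i$, we get
\begin{equation}
E=r^{\epsilon-2}\left[2Y+(\epsilon-1)(1-r^2)\right]\prod_i\rho_i\,. \label{Erho}
\end{equation}
The conditions $a_i^2\ge0$ and ${\cal V}'\ge0$ become
\begin{equation}
1+\max_iw_i\le\frac1{r^2}\le
\begin{cases}W\,,&\epsilon=0\,,\\ 2W-1\,,&\epsilon=1\,.\end{cases}
\label{range}
\end{equation}
Conversely, any $r$ and $w_i>0$ obeying (\ref{range}) define a black hole.

Consider first odd $D$, so that $N\ge2$. Order the variables such that
$\rho_1$ is the smallest, and let a prime denote sums and products over
$i\ge2$. Then (\ref{range}) requires $W'\ge1$, and so
$Y'\ge W'/(1+W')\ge1/2$. Hence $E>0$, and at fixed $\rho_i$ the energy is
largest for $r^{-2}=W$. There it equals
\begin{align}
\hat E&=\left[(2Y-1)W+1\right]\prod_i\rho_i=(2Y-1)(e_{N-1}-Ne_N)+e_N
\label{Esym}\\
&=\left[2Y'+1-\rho_1+(W'-1)\rho_1(2Y'+1-2\rho_1)\right]{\prod}'\rho_i\,,
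\label{Eprime}
\end{align}
where $e_k$ are the elementary symmetric polynomials of the $\rho_i$. The
supremum of $E$ is therefore the maximum of the polynomial $\hat E$ on the
compact set of $\rho\in[0,1]^N$ with $W'\ge1$. This maximum is at least $1$,
the value at $\rho=(0,\frac12,1,\ldots,1)$. Among the maximizers, choose one
with the largest $\sum_i\rho_i^2$. It has $\rho_2>0$, since otherwise
$\hat E=0$. We claim that it has $W'=1$.

Suppose that $W'>1$ and $\rho_1>0$. By (\ref{Esym}), $\hat E$ is an affine
function of $\rho_i\rho_j$ at fixed $\rho_i+\rho_j$. If two variables in
$(0,1)$ were different, their product could be varied in both directions.
Then $\hat E$ would have to be constant, and $\sum_i\rho_i^2$ could be
increased. Hence $k\ge2$ of the $w_i$ have a common value $w$, the others
vanish, and
\begin{equation}
\hat E=\frac{k(2k-1)w^2-(k-1)w+1}{(1+w)^{k+1}}\,.
\end{equation}
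This is stationary at $w=1/(2k-1)$ and at $w=2/(k-1)$. Only the second point
has $W'>1$, and there
\begin{equation}
\hat E=\frac{7k^2-2k-1}{k^2-1}\left(\frac{k-1}{k+1}\right)^k .
\end{equation}
This equals $23/27$ for $k=2$ and is less than $7e^{-2}<1$ for $k\ge3$, so it
is not the maximum. Suppose instead that $W'>1$ and $\rho_1=0$. Then
$\hat E=(2Y'+1)\prod'\rho_i$, and
$\partial\ln\hat E/\partial\rho_i=1/\rho_i-2/(2Y'+1)>0$ for $i\ge2$. This is
not a maximum either, which proves the claim.

For $W'=1$, (\ref{Eprime}) is largest at $\rho_1=0$. It remains to maximize
$(2Y'+1)\prod'\rho_i$ on the simplex $W'=1$. Take two of the variables at
fixed $S=w_i+w_j\le1$, and put $\Pi=\rho_i\rho_j$ and
$y=2-\rho_i-\rho_j=2-(2+S)\Pi$. We have $y\le2S/(2+S)$ and $Y'\le y+1-S$, so
\begin{equation}
\frac{d}{d\Pi}\left[(2Y'+1)\Pi\right]=2(Y'+y)-3\le-\frac{2S^2-3S+2}{2+S}<0\,.
\end{equation}
Since $\Pi=1/(1+S+w_iw_j)$ is smallest for $w_i=w_j$, the maximum has
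$w_i=1/(N-1)$ for all $i\ge2$. We thus obtain
\begin{equation}
\sup E=\left(3-\frac2N\right)\left(1-\frac1N\right)^{N-1}
=\frac{3N-2}{2N-1}\,E_N\,,
\end{equation}
which is (\ref{mainodd}). The supremum is approached by degenerate black holes
with $a_1=0$, $a_i^2\to N-1$ for $i\ge2$, and $r\to0$.

For $D=5$ we have found $0<E\le1$. As $T$ is traceless, the mean $\bar p$ of
the three pressures, averaged over $S^3$, is $-M/6\pi^2$. Restoring the dS
radius $l$, we get the optimal bounds
\begin{equation}
-\frac{1}{192\pi Gl}\le\bar p<\frac{1}{64\pi Gl}\,, \label{pressure}
\end{equation}
where the right-hand side is the pressure of the vacuum. For example, $a_1=0$,
$a_2=a$ and $r^2=(1-a^2)/2$ give $E=(3+a^2)/4$ for $a^2<1$. Lowering $m$
slightly, one obtains nondegenerate black holes of negative mean pressure for
arbitrarily slow rotation.

We now come to even $D$. By (\ref{Erho}) and (\ref{range}),
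\begin{equation}
0<E\le\hat E=2Y\sqrt{2W-1}\,\prod_i\rho_i\,,
\end{equation}
with equality for $r^{-2}=2W-1$. We maximize $\hat E$ over all $w_i\ge0$ with
$W\ge1/2$, and check (\ref{range}) afterwards. The maximum exists and has
$W>1/2$, because $\prod_i\rho_i\le1/(1+W)$ implies $\hat E\to0$ as
$W\to\infty$. One has
\begin{equation}
\frac{\partial\ln\hat E}{\partial w_i}=P(\rho_i)\,,\qquad
P(\rho)=\frac{\rho^2}{Y}-\rho+\frac1{2W-1}\,.
\end{equation}
At the maximum, $P(\rho_i)=0$ if $w_i>0$, and $P(1)\le0$ if some $w_i=0$. The
roots $\rho_-\le\rho_+$ of $P$ are thus real, and
\begin{equation}
\rho_-+\rho_+=Y\,,\qquad \frac1{\rho_-}+\frac1{\rho_+}=2W-1\,. \label{vieta}
\end{equation}
At fixed $w_i+w_j$ we have $d(Y\Pi)/d\Pi=Y-\rho_i-\rho_j$. If two variables
with positive $w$ were equal to $\rho_-<\rho_+$, separating them would increase
both $\Pi$ and $\hat E$. So at most one of them equals $\rho_-$, unless the
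roots coincide. If some $w_i$ vanished, then $\rho_+\ge1$, and only one $w_j$
could be positive. This would give $Y<1$, contradicting (\ref{vieta}). Two
possibilities are left.

If all $\rho_i=1-y$, then $P(1-y)=0$ reads $n(N+1)y^2-2ny+1=0$. Only the
larger root has $W>1/2$, and it yields
\begin{equation}
E_0=2Ny\sqrt{ny-1}\,(1-y)^{N-1/2}\,,\qquad y=\frac{1+\sqrt{N/n}}{N+1}\,.
\end{equation}
Otherwise $N\ge2$, one variable equals $\sigma$, and the others equal
$\tau\ne\sigma$. The first equation in (\ref{vieta}) gives $\tau=1-2\sigma/N$,
and the second gives $2n\sigma^2-2n\sigma+N=0$. Hence
\begin{equation}
E_\pm=2(\sigma+\tau)^{3/2}\sigma^{1/2}\tau^{N-3/2}\,,\qquad
\sigma=\frac12\left(1\pm\frac1{\sqrt n}\right),\qquad\tau=1-\frac{2\sigma}N\,.
\end{equation}
At all these points $P(\rho_i)=0$ implies $r^2=1/(2W-1)<\rho_i$, so they
satisfy (\ref{range}) and describe black holes. The optimal bound in even
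dimensions is therefore
\begin{equation}
\max E=\begin{cases}E_0\,,&D=4\,,\\ \max(E_0,E_+,E_-)\,,&D\ge6\,.\end{cases}
\label{maineven}
\end{equation}
It always exceeds $E_N$, since the Nariai point has $r^2=\rho_i$ and thus
$P(\rho_i)>0$. For $D=4$ one gets $E_0\approx1.10\,E_N$, attained by the known
solution with three coincident horizons \cite{GM}. For $D=6$ the maximum is
$2/\sqrt5\approx1.20\,E_N$, and it is attained with unequal rotation
parameters.

\section{Solitons above the Nariai Mass}

Let $D=2N+1$ with $N\ge2$. Write the unit $S^{2N-1}$ as
$d\Sigma^2+e^2$, where $d\Sigma^2$ is the Fubini-Study metric on
$\mathbb{CP}^{N-1}$ and $e=d\psi+{\cal A}$, with $\psi$ of period $2\pi$. The
metric
\begin{equation}
ds^2=-(1-r^2)dt^2+\frac{dr^2}{(1-r^2)B}+r^2\left(d\Sigma^2+Be^2\right),\qquad
B=1-\frac{r_0^n}{r^n}\,, \label{EH}
\end{equation}
solves the vacuum equations \cite{LPP,CM}. (In \cite{CM} the base is a product
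of two-spheres, but the equations only use that it is K\"ahler-Einstein.) At
proper distance $\varrho$ from $r=r_0$, the $\psi$ circle has radius
$N\sqrt{1-r_0^2}\,\varrho+O(\varrho^3)$. It closes off smoothly if
\begin{equation}
r_0^2=1-\frac1{N^2}\,.
\end{equation}
There is a cosmological horizon at $r=1$, and the boundary is the round
cylinder. By Appendix~\ref{global}, the extended spacetime is globally
hyperbolic and causally geodesically complete.

Compared with dS space, the factor $B$ in $g_{rr}$ multiplies $z(r)$ by
$1+r_0^n/(2nr^n)+\ldots$. This adds $(r_0^n/n)h$ to $h_{(n)}$, while the factor
$B$ in front of $e^2$ adds $-r_0^n\,e\otimes e$. From (\ref{T}),
\begin{equation}
T-T_{dS}=\frac{r_0^n}{16\pi G}\,(h-n\,e\otimes e)\,,\qquad
E=\left(1-\frac1{N^2}\right)^N .
\end{equation}
For $N=2$ this agrees with the mass given in \cite{CM}. Dividing by
(\ref{EN}) we find
\begin{equation}
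\frac{E}{E_N}=\frac{N-1}{2N-1}\left(1+\frac1N\right)^N .
\end{equation}
Both factors increase with $N$. The ratio equals $3/4$, $128/135$ and
$1875/1792$ for $N=2,3,4$, and tends to half of Euler's number. The soliton is
thus heavier than the Nariai black hole precisely for $D\ge9$. Since $E<1$, it
still obeys the bound (\ref{mainodd}).

\section{Solitons with a Product Horizon}

From now on $d=d_1+d_2\in\{4,6,8\}$ with $d_1,d_2\ge2$, so that $n$ is odd. Let
$g_1$ be a round metric on $S^{d_1}$ and $g_2$ an Einstein metric on $X$, both
normalized by ${\rm Ric}=(d-1)g_i$. We make the ansatz
\begin{equation}
ds^2=-e^{2\delta}f\,dt^2+\frac{dr^2}{f}
+r^2\left(e^{2k_1\ph}g_1+e^{2k_2\ph}g_2\right), \label{ansatz}
\end{equation}
where $f,\delta,\ph$ depend on $r$, and $k_1=-\sqrt{d_2/d_1}$,
$k_2=\sqrt{d_1/d_2}$. The metric in brackets has a volume $V_\Sigma$
independent of $\ph$. Its scalar curvature is $d(d-1)K$, with
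\begin{equation}
K(\ph)=\frac1d\left(d_1e^{-2k_1\ph}+d_2e^{-2k_2\ph}\right)=1+2\ph^2+O(\ph^3)\,.
\end{equation}
Setting $L=(d-1)K-nr^2$, the Einstein equations reduce to $\delta'=r\ph'^2$ and
\begin{gather}
rf'=L-(d-1)f-r^2f\ph'^2\,, \label{eqf}\\
r^2f\ph''+r(f+L)\ph'+\tfrac12(d-1)K_\ph=0\,. \label{eqphi}
\end{gather}
We define $\mu(r)$ and $Q(r)$ by
\begin{equation}
f=1-r^2-\frac{\mu}{r^{d-1}}\,,\qquad Q=\mu-r^df\ph\ph'\,.
\end{equation}
Equations (\ref{eqf}) and (\ref{eqphi}) give
$\mu'=r^df\ph'^2-(d-1)r^{d-2}(K-1)$ and
\begin{equation}
Q'=(d-1)r^{d-2}\left(\tfrac12\ph K_\ph-K+1\right)+r^{d+1}f\ph\,\ph'^3\,.
\label{Qprime}
\end{equation}
The right-hand side is of third order in $(\ph,\ph')$. This will allow us to
transport the mass from the centre to infinity, although it is only of second
order.

The solution $\ph=0$, $f=1-r^2$ has a conical singularity at $r=0$. We call it
the cone. Linearizing about it, $\mu$ is constant and
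\begin{equation}
r^2(1-r^2)\ph''+r\left[d-(d+2)r^2\right]\ph'+2(d-1)\ph=0\,. \label{lin}
\end{equation}
Put
\begin{equation}
\nu=\frac{d-1}2\,,\quad\omega=\frac{\sqrt{(d-1)(9-d)}}2\,,\quad
\gamma=-\nu+i\omega\,,\quad a=\frac\gamma2\,,\quad b=\frac{\gamma+n}2\,,
\end{equation}
and note that $1-a=\bar b$ and $1-b=\bar a$. Then (\ref{lin}) is solved by
\begin{equation}
\Phi=r^\gamma\,{}_2F_1(a,b;1+i\omega;r^2)\,,\qquad
\ph_1=r^\gamma\,{}_2F_1(a,b;1;1-r^2)\,.
\end{equation}
The function $\ph_1$ is the solution regular at $r=1$ with $\ph_1(1)=1$, and is
therefore real. The hypergeometric connection formula gives
\begin{equation}
\ph_1=\Re(C\Phi)\,,\qquad C=\frac{2\Gamma(-i\omega)}{\Gamma(\bar a)\Gamma(\bar b)}\,,
\qquad|C|^2=\frac{4\pi}{\omega\sinh(\pi\omega)\,|\Gamma(a)\Gamma(b)|^2}\,.
\label{C}
\end{equation}
Since $r^d(1-r^2)\Im(\bar\Phi\Phi')=\omega$, we can describe any solution of
the nonlinear equations on $r\le1/2$ by $Q(r)$ and the complex function $Z(r)$
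defined by
\begin{equation}
\ph=\Re(Z\Phi)\,,\qquad\ph'=\Re(Z\Phi')\,.
\end{equation}
Uniformly on this range, $|Z|$ is comparable to $r^\nu(|\ph|+|r\ph'|)$.

We start at a smooth axis, where $S^{d_1}$ shrinks to a point and $X$ has the
metric $\lambda^2g_2$. For each $\lambda>0$ there is a unique such local
solution, up to rescaling $t$, and it depends continuously on $\lambda$ and on
the cosmological constant \cite{Bohm,EW}. As $\lambda\to0$, the metric divided
by $\lambda^2$ thus converges on compact sets to a Ricci-flat solution with
constant $g_{tt}$.

Let us examine this limit, whose areal radius is $s=r/\lambda$. Denote its
proper distance by $\varrho$, and let a dot stand for $s\,d/d\varrho$. With
$u=ds/d\varrho$, the equations are
\begin{equation}
u^2=K+\frac{\dot\ph^2}{d-1}\,,\qquad
\ddot\ph+(d-1)u\dot\ph+\tfrac12(d-1)K_\ph=0\,.
\end{equation}
Near the axis $u>0$, and so $u\ge1$ everywhere. This is damped motion in a
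strictly convex, confining potential. Hence $s\to\infty$ and
$(\ph,\dot\ph)\to0$. In terms of $\chi=s\,d\ph/ds$ one has
\begin{equation}
f=\frac{(d-1)K}{d-1-\chi^2}\,,\qquad
s\frac{d\chi}{ds}=-(d-1-\chi^2)\left(\chi+\frac{K_\ph}{2K}\right).
\end{equation}
The origin is a focus with eigenvalues $\gamma,\bar\gamma$. A suitable complex
linear combination $\zeta$ of $\ph$ and $\chi$ obeys
$s\,d\zeta/ds=\gamma\zeta+O(|\zeta|^2)$. It never vanishes and decays like a
power of $s$, so $\ln(\zeta s^{-\gamma})$ converges. Therefore
\begin{equation}
(\ph,\chi)=\Re\left[As^\gamma(1,\gamma)\right]+o(s^{-\nu})\,,\qquad A\ne0\,.
\end{equation}
In the same limit $Q/\lambda^{d-1}$ becomes $s^{d-1}(1-f-f\ph\chi)$. Up to
cubic terms, this is
\begin{equation}
-\frac{s^{d-1}}{d-1}\left[(\chi+\nu\ph)^2+\omega^2\ph^2\right]
\;\longrightarrow\;-\frac{\omega^2|A|^2}{d-1}\qquad(s\to\infty)\,.
\end{equation}

We next follow the solution with small $\lambda>0$ from $r=\lambda s_0$ to
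$r=1/2$, where $s_0$ is large. Fix a constant $c$ larger than both $|A|$ and
$\omega^2|A|^2/(d-1)$, and put $\eta=(\lambda/r)^\nu$. As long as
$|Z|\le c\lambda^\nu$ and $|Q|\le c\lambda^{2\nu}$, both $\ph$ and $r\ph'$ are
$O(\eta)$. The identity $f(1+r\ph\ph')=1-r^2-Q/r^{d-1}$ then shows that
$f=1-r^2+O(\eta^2)$. Thus (\ref{eqphi}) differs from (\ref{lin}) by
$O(\eta^2)$, and together with (\ref{Qprime}) we get
\begin{equation}
rZ'=O(\lambda^\nu\eta)\,,\qquad rQ'=O(\lambda^{2\nu}\eta)\,,
\end{equation}
with constants independent of $\lambda$ and $s_0$. Since
$\int\eta\,dr/r\le s_0^{-\nu}/\nu$, the quantities $Z/\lambda^\nu$ and
$Q/\lambda^{2\nu}$ change only by $O(s_0^{-\nu})$. For large $s_0$ and small
$\lambda$, the assumed bounds hold strictly at $r=\lambda s_0$ and hence
persist up to $r=1/2$. Letting first $\lambda\to0$ and then $s_0\to\infty$, we
conclude that
\begin{equation}
Z(\tfrac12)=\lambda^{\nu-i\omega}\left[A+o(1)\right],\qquad
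Q(\tfrac12)=-\lambda^{d-1}\left[\frac{\omega^2|A|^2}{d-1}+o(1)\right].
\label{inner}
\end{equation}

These data have to be matched to a regular horizon. By
Appendix~\ref{singular}, for each $(r_h,\ph_h)$ near $(1,0)$ there is a
solution analytic at $r=r_h$, with $\ph(r_h)=\ph_h$ and a simple zero of $f$
there. It depends analytically on $(r_h,\ph_h)$. For $\ph_h=0$ it has $\ph=0$
and $\mu=r_h^{d-1}(1-r_h^2)$. To first order, $\ph=\ph_h\ph_1$, and so
$Z=C\ph_h$ and $Q=2(1-r_h)$. By the inverse function theorem, the data of these
solutions at $r=1/2$ form a surface
\begin{equation}
\Im(Z/C)=\Psi\big(Q,\Re(Z/C)\big)\,,
\end{equation}
where $\Psi$ vanishes to second order at the origin. On the data
(\ref{inner}), the continuous function
\begin{equation}
\lambda^{-\nu}\left[\Im(Z/C)-\Psi\right]=\Im\left(\lambda^{-i\omega}A/C\right)+o(1)
\end{equation}
changes sign infinitely often as $\lambda\to0$. It therefore has a sequence of
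zeros $\lambda_j\to0$. Each of them gives a solution that is smooth both on the
axis and at the horizon, with
\begin{equation}
r_h\to1\,,\qquad\ph_h^2=\lambda_j^{d-1}\left[|A/C|^2+o(1)\right]. \label{phih}
\end{equation}

\section{Mass of the Solitons}

Near infinity we use $x=1/r$ and $F=-x^2f$. In Appendix~\ref{singular} it is
shown that every solution close to the cone at a fixed large radius $R$ extends
analytically to the disc $|x|\le1/R$, with
\begin{equation}
F=1+\ldots+\mu_\infty x^n+O(x^{n+1})\,,\qquad
\ph=\alpha+\ldots+\beta x^n+O(x^{n+1})\,. \label{expansion}
\end{equation}
The dots stand for even powers of $x$, and the solution depends analytically on
its data. This applies to the solutions of the last section for large $j$, by
continuous dependence on $[1/2,R]$. In particular, $f$ has no zero other than
$r_h$. We normalize $t$ by $\delta(\infty)=0$, so that the boundary metric is
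\begin{equation}
h=dt^2+e^{2k_1\alpha}g_1+e^{2k_2\alpha}g_2\,.
\end{equation}
By Appendix~\ref{global}, the extended spacetimes are globally hyperbolic with
Cauchy surface $S^{d_1+1}\times X$, and causally geodesically complete.

The coordinate $z$ is determined by $dz/z=dx/(x\sqrt F)$. The lowest odd term
in $z/x$ is $-\mu_\infty x^n/2n$, while $\delta$ has no odd term below order
$n+2$. As $z^2g_{tt}=e^{2\delta}F(z/x)^2$, we find
$h_{(n)tt}=(1-1/n)\mu_\infty$. Equations (\ref{T}) and (\ref{M}) then give
\begin{equation}
M=\frac{d\,V_\Sigma}{16\pi G}\,\mu_\infty\,.
\end{equation}

To compute $\mu_\infty$, observe that it is the constant term in the Laurent
series of $\mu=x^{-n}(F-1+x^2)$. By (\ref{expansion}), the constant term of
$r^df\ph\ph'=x^{-n}F\ph\,x\partial_x\ph$ is $n\alpha\beta$. Moreover, $\ph$ and
$\ph'$ are $O(\ph_h)$ on the segment $[1/2,R]$ and on the complex circle
$|r|=R$. Thus (\ref{Qprime}) implies $Q=Q(\frac12)+O(|\ph_h|^3)$ on that circle.
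Averaging $\mu=Q+r^df\ph\ph'$ over the circle yields
\begin{equation}
\mu_\infty=Q(\tfrac12)+n\alpha\beta+O(|\ph_h|^3)\,. \label{muinf}
\end{equation}

The coefficients $\alpha$ and $\beta$ are analytic in $(r_h,\ph_h)$ and vanish
for $\ph_h=0$. Hence $\alpha=\ph_h[\alpha_1+o(1)]$ and
$\beta=\ph_h[\beta_1+o(1)]$, where $\alpha_1,\beta_1$ are the coefficients of
$\ph_1$. The connection formula at infinity gives
\begin{equation}
\alpha_1=\frac{\Gamma(n/2)}{|\Gamma(b)|^2}\,,\qquad
\beta_1=\frac{\Gamma(-n/2)}{|\Gamma(a)|^2}\,.
\end{equation}
Using $n\Gamma(n/2)\Gamma(-n/2)=-2\pi(-1)^{d/2}$ and (\ref{C}), we get
\begin{equation}
n\alpha_1\beta_1=-\tfrac12(-1)^{d/2}\,\omega\sinh(\pi\omega)\,|C|^2\,.
\end{equation}
Inserting this, (\ref{inner}) and (\ref{phih}) into (\ref{muinf}), we arrive at
\begin{equation}
M_j=-\frac{d\,V_\Sigma|A|^2}{16\pi G}\,\lambda_j^{d-1}
\left[\frac{\omega^2}{d-1}+(-1)^{d/2}\,\frac{\omega\sinh\pi\omega}2+o(1)\right].
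\label{mainmass}
\end{equation}
The first term in the bracket comes from the region near the axis, and the
second from the continuation through the horizon to infinity.

For $d=4$ and $d=8$ both terms are positive. Thus in six and ten dimensions
\begin{equation}
M_j<0=M_{dS}
\end{equation}
for all large $j$. The masses tend to zero, so infinitely many of these
solutions are distinct. In the sign convention of \cite{BBM}, they are
nonsingular vacuum spacetimes whose conserved mass exceeds that of de~Sitter
space. The simplest ones have $D=6$ and boundary $\R\times S^2\times S^2$. For
$d=6$ one has $\omega=\sqrt{15}/2$ and the second term dominates, so the
eight-dimensional solitons have $M_j>0$ and respect the conjecture.

\appendix

\section{Singular Points of the Radial Equations} \label{singular}

We use the theorem of Briot and Bouquet \cite{IKSY}. Let $H(x,v)$ be analytic
near $(0,v_0)$ with $H(0,v_0)=0$, and suppose that no eigenvalue of
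$\partial_vH(0,v_0)$ is a positive integer. Then $x\,dv/dx=H(x,v)$ has a unique
analytic solution with $v(0)=v_0$. If $H$ and $v_0$ depend analytically on
parameters, so does the solution, because the majorant estimate is locally
uniform in them.

\subsection{The Horizon}

Put $y=r-r_h$ and $f=y\hat f$. Equations (\ref{eqf}) and (\ref{eqphi}) become
the following system for $(\ph,\hat f,\ph')$:
\begin{gather}
y\frac{d\ph}{dy}=y\ph'\,,\qquad
y\frac{d\hat f}{dy}=-\hat f+\frac Lr-y\hat f\left(\frac{d-1}r+r\ph'^2\right),
\nonumber\\
y\frac{d\ph'}{dy}=-\frac{r(y\hat f+L)\ph'+\frac12(d-1)K_\ph}{r^2\hat f}\,.
\end{gather}
At $y=0$ the right-hand sides vanish for $\ph=\ph_h$, $\hat f=L/r_h$ and
$\ph'=-(d-1)K_\ph/(2r_hL)$. Note that $L$ is close to $-2$ when $(r_h,\ph_h)$
is close to $(1,0)$. The Jacobian is triangular with eigenvalues $0,-1,-1$, so
the theorem applies.

\subsection{Conformal Infinity}

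With $\theta=x\,d/dx$, the equations read
\begin{align}
\theta F&=n(F-1)+(d-1)x^2K+F(\theta\ph)^2\,,\nonumber\\
F\theta^2\ph&=\left[n-(d-1)x^2K\right]\theta\ph+\tfrac12(d-1)x^2K_\ph\,.
\end{align}
Insert power series with $F(0)=1$ and $\ph(0)=\alpha$. The coefficients of
$x^k$ in $F$ and $\ph$ appear with the factors $k-n$ and $k(k-n)$. The
equations are even in $x$ and $n$ is odd. Hence the odd coefficients below
order $n$ vanish, there is no obstruction at order $n$, and $\mu_\infty$ and
$\beta$ are free.

Subtract from $(F,\ph,\theta\ph)$ its Taylor polynomial of degree $n$ and
divide by $x^n$. This shifts the eigenvalues of the Jacobian from $n,0,n$ to
$0,-n,0$, and the theorem applies. We obtain solutions on a fixed disc
$|x|\le1/R$ that depend analytically on small $(\alpha,\beta,\mu_\infty)$. At
the cone, the derivative of the map from these parameters to $(\mu,\ph,\ph')$
at $r=R$ is invertible. Indeed, in the linearized problem $\mu=\mu_\infty$, and
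$\alpha,\beta$ multiply independent solutions of (\ref{lin}). The family thus
contains all solutions sufficiently close to the cone at $r=R$.

\section{Global Structure} \label{global}

Both (\ref{EH}) and the solutions of the form (\ref{ansatz}) can be written as
\begin{equation}
ds^2=-e^{2\delta}f\,dt^2+\frac{dr^2}f+\gamma_{AB}(r)\,dy^Ady^B\,.
\end{equation}
They have a smooth static axis, a single simple zero $r_h$ of $f$, and finite
limits of $f/r^2$, $\delta$ and $\gamma_{AB}/r^2$ at infinity. Let
$dr_*=dr/(e^\delta f)$. In Kruskal coordinates $U,V$, both increasing to the
future, the first two terms become a negative multiple of $dU\,dV$ that is
smooth across $r_h$. The product $UV$ is a bounded increasing function of $r$
and vanishes at $r_h$. The extended spacetime consists of two static patches
and two regions ending on ${\cal I}^\pm$.

Along a future directed causal curve, $U$ and $V$ are non-decreasing and $U+V$
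is increasing. If $U$, $V$ and $r$ stay bounded, the curve has an endpoint,
since causality bounds its length in the remaining directions. A curve that
remains in $U+V\le0$ has bounded $U$ and $V$. It also has bounded $r$, because
$UV$ cannot increase while both factors are negative. Every inextendible causal
curve therefore meets $U+V=0$, by this argument and its time reverse. This
compact hypersurface is a Cauchy surface.

Along a causal geodesic, ${\cal E}=e^{2\delta}f\dot t$ is conserved. The
quantity $J=\gamma^{AB}p_Ap_B$ is a sum of two conserved terms divided by the
warping functions, so it depends only on $r$ and is $O(r^{-2})$. With $k=0$ or
$1$ for null or timelike geodesics,
\begin{equation}
\dot r^2=e^{-2\delta}{\cal E}^2-f(k+J)\,.
\end{equation}
Thus $|\dot r|=O(r)$ for large $r$, and $r$ stays bounded on finite parameter
intervals. A future incomplete geodesic would have no endpoint, so one of
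$U,V$ would diverge, say $V\to\infty$. Then $U\to0$ with $U\le0$. Generators of
the horizon are future complete, so the geodesic would eventually lie in a
static patch, with ${\cal E}>0$. Away from the horizon $\dot t$ is bounded.
Near the horizon $|\dot r|$ is bounded above and below, so the geodesic would
have to approach $r_h$ with $\dot r>0$. But $\ln V$ is proportional to $t-r_*$,
whose derivative
\begin{equation}
\dot t-\dot r_*=\frac{k+J}{{\cal E}+e^{\delta}\dot r}
\end{equation}
is then bounded. Hence $V$ cannot diverge. Past completeness follows by time
reflection.

\begin{thebibliography}{99}
\bibitem{Strominger} A.~Strominger, JHEP {\bf 10} (2001) 034, hep-th/0106113.
\bibitem{Klemm} D.~Klemm, Nucl.\ Phys.\ B {\bf 625} (2002) 295, hep-th/0106247.
\bibitem{BBM} V.~Balasubramanian, J.~de~Boer and D.~Minic, Phys.\ Rev.\ D
{\bf 65} (2002) 123508, hep-th/0110108.
\bibitem{CMZ} R.-G.~Cai, Y.~S.~Myung and Y.-Z.~Zhang, Phys.\ Rev.\ D {\bf 65}
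(2002) 084019, hep-th/0110234.
\bibitem{CM} R.~Clarkson and R.~B.~Mann, ``Eguchi-Hanson solitons in odd
dimensions,'' hep-th/0508200.
\bibitem{GM} A.~M.~Ghezelbash and R.~B.~Mann, ``Entropy and mass bounds of
Kerr-de~Sitter spacetimes,'' hep-th/0412300.
\bibitem{Borthwick} J.~Borthwick, ``Maximal Kerr de~Sitter spacetimes,''
arXiv:1805.00243.
\bibitem{BHR} Y.~Brihaye, B.~Hartmann and E.~Radu, ``Global monopoles,
cosmological constant and maximal mass conjecture,'' hep-th/0511305.
\bibitem{CGM} R.~Clarkson, A.~M.~Ghezelbash and R.~B.~Mann, Phys.\ Rev.\ Lett.\
{\bf 91} (2003) 061301, hep-th/0307059.
\bibitem{Anderson} M.~T.~Anderson, ``On the structure of asymptotically
de~Sitter and anti-de~Sitter spaces,'' hep-th/0407087.
\bibitem{AG} L.~Andersson and G.~J.~Galloway, ``dS/CFT and spacetime
topology,'' hep-th/0202161.
\bibitem{LPP} H.~L\"u, D.~N.~Page and C.~N.~Pope, ``New inhomogeneous Einstein
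metrics on sphere bundles over Einstein-K\"ahler manifolds,'' hep-th/0403079.
\bibitem{Bohm} C.~B\"ohm, Invent.\ Math.\ {\bf 134} (1998) 145.
\bibitem{GHP} G.~W.~Gibbons, S.~A.~Hartnoll and C.~N.~Pope, ``Bohm and
Einstein-Sasaki metrics, black holes and cosmological event horizons,''
hep-th/0208031.
\bibitem{Siffert} A.~Siffert, ``Detecting Einstein metrics on products of
spheres,'' arXiv:2610.00066.
\bibitem{dHSS} S.~de~Haro, K.~Skenderis and S.~N.~Solodukhin, Commun.\ Math.\
Phys.\ {\bf 217} (2001) 595, hep-th/0002230; for the dS case see K.~Skenderis,
hep-th/0209067, and \cite{Anderson}.
\bibitem{GLPP} G.~W.~Gibbons, H.~L\"u, D.~N.~Page and C.~N.~Pope, J.\ Geom.\
Phys.\ {\bf 53} (2005) 49, hep-th/0404008.
\bibitem{fluid} M.~Mars and C.~Pe\'on-Nieto, Eur.\ Phys.\ J.\ C {\bf 81} (2021)
914; for the anti-de~Sitter case see S.~Bhattacharyya, S.~Lahiri,
R.~Loganayagam and S.~Minwalla, arXiv:0708.1770.
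\bibitem{GPP} G.~W.~Gibbons, M.~J.~Perry and C.~N.~Pope, Class.\ Quant.\ Grav.\
{\bf 22} (2005) 1503, hep-th/0408217.
\bibitem{EW} J.-H.~Eschenburg and M.~Y.~Wang, J.\ Geom.\ Anal.\ {\bf 10} (2000)
109.
\bibitem{IKSY} K.~Iwasaki, H.~Kimura, S.~Shimomura and M.~Yoshida, {\it From
Gauss to Painlev\'e}, Vieweg (1991), Chapter~4.
\end{thebibliography}

\end{document}
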